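\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rd}{\mathcal{S}}
\newcommand{\Hb}{\mathfrak{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dd}{\mathsf{b}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\inner}[1]{\langle #1\rangle}
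\newcommand{\ma}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
\title{Local Index Formula on Singular Quantum Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The equatorial Podle\'s sphere is the double of the Toeplitz algebra of a complex line. We replace the line by the cone over an arbitrary projective scheme. We prove that traces of products of Toeplitz operators in degree $n$ have complete asymptotic expansions in rational powers of $n$ and powers of $\log n$, whatever the singularities. The number operator therefore defines on the double a regular spectral triple with discrete, rational dimension spectrum, and the Connes--Moscovici local index formula holds. We compute the noncommutative integral for reduced cones and show that the dimension spectrum detects singularities. A unibranch singularity of a plane curve with last Puiseux exponent $\lambda$ gives a pole at $2-1/\lambda$, and every rational number occurs, with any prescribed order, as a pole for some hypersurface.
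\end{abstract}

%%% ======================================================================
\section{Introduction.}

The local index formula of Connes and Moscovici~\cite{CM} requires the zeta functions of a spectral triple to continue meromorphically. Their poles form the dimension spectrum, which takes the place of the dimension on a singular or noncommutative space. Away from smooth geometry the continuation has usually been obtained from an explicit model, as for isolated conical singularities~\cite{Les}, for $SU_q(2)$~\cite{Con,vS} and for odd quantum spheres~\cite{PS}. D'Andrea and D\c{a}browski~\cite{DD} treated the quantum disk and the equatorial Podle\'s sphere, which consists of two such disks glued along a circle.

This paper carries out their programme for the Fock space triple with the disk replaced by an arbitrary algebraic cone. A homogeneous ideal in $\C[z_1,\dots,z_d]$, with zero set $Z$ of dimension $\nu$, determines a graded Hilbert space $H=\bigoplus H_n$ and a Toeplitz algebra acting on it. When $Z$ is reduced and smooth outside the origin, these operators can be handled by the calculus of Boutet de Monvel and Guillemin~\cite{BdMG,EE}; spectral triples based on that calculus are studied in~\cite{EFI}. It does not apply to singular projective varieties. For these, even the compactness of commutators was a long-standing conjecture of Arveson and Douglas~\cite{Arv,Doug}, recently proved by Bruce and Dor-On~\cite{BD} and by Ding, Fang and Tang~\cite{DFT1,DFT2}. Commutator estimates give finite summability. For the local index formula one needs to know traces to all orders, and to our knowledge this has not been achieved for general singular varieties.

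Our main result, Theorem~\ref{thm:exp}, is that for every homogeneous ideal there is an integer $L$ such that, for all smooth functions $f_1,\dots,f_r$ on the unit sphere,
\begin{equation*}
\tr_{H_n}(T_{f_1}\cdots T_{f_r})\sim\sum_{j\geq0}\sum_{l=0}^{2d-1}c_{jl}\,n^{\nu-1-j/L}(\log n)^l\;,\qquad n\to\infty\;.
\end{equation*}
It follows that the double of every quantum cone carries a regular spectral triple with dimension spectrum in $\frac1L\Z$ (Theorem~\ref{thm:ds}). The local index formula then expresses the index of Toeplitz operators on the singular link of $Z$ by residues (Theorem~\ref{thm:lif}).

Fractional exponents and logarithms do occur. For reduced hypersurfaces we locate a pole by means of a geometric integral (Theorem~\ref{thm:hyp}). The cuspidal cubic, for instance, has $4/3$ in its dimension spectrum. As the ideal varies, the numbers that occur are exactly the rationals, and each occurs as a pole of every order (Theorem~\ref{thm:all}). We do not determine the whole dimension spectrum of a given singular variety.

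The method is to translate the cone in Fock space. The translated ideals stay in a compact part of a Hilbert scheme, and in Section~\ref{sec:proj} we show that the orthogonal projector onto an ideal depends \emph{smoothly} on the point of this scheme. In Section~\ref{sec:exp} we resolve the singularities of the translation map, which turns all traces into fibre integrals of smooth functions. The use of resolution for meromorphic continuation goes back to~\cite{Ati,BG}. The spectral triple is discussed in Section~\ref{sec:triple} and hypersurfaces in Section~\ref{sec:sing}.

One ingredient is a uniform division estimate. Hilbert schemes and Gaussian division already appear in~\cite{DFT2}, and we claim no novelty for that estimate or for the essential normality it implies. The version we need is proved in Appendix~\ref{app:B}.

Throughout, $\NN=\{0,1,2,\dots\}$, the letters $c,C$ denote positive constants, and $\asymp$ means that the ratio is bounded above and below by such constants.

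%%% ======================================================================
\section{Preliminaries about quantum cones.}\label{sec:pre}

Let $\Sp$ be the unit sphere of $\C^d$, with invariant probability measure $\de\xi$. On $\C^d$ we write $\de z$ or $\de p$ for Lebesgue measure divided by $\pi^d$. The Fock space $\F$ consists of the entire functions in $L^2(e^{-|z|^2}\de z)$; inner products are linear in the first variable. Put
\begin{equation*}
a_j=\partial/\partial z_j\;,\qquad a_j^*=z_j\;,\qquad N=1+\textstyle\sum_ja_j^*a_j\;.
\end{equation*}
Let $E_n$ be the projector onto homogeneous polynomials of degree $n$. The norm $\|f\|_m=\|N^{m/2}f\|$ is equivalent to the $L^2$-norm of $(1+|z|)^mf$, and these norms define a Fr\'echet space $\F^\infty$.

Write $\tau_pf(z)=f(z+p)$. The Weyl unitaries and the coherent states are
\begin{equation*}
W_pf=e^{-z\cdot\bar p-|p|^2/2}\,\tau_pf\;,\qquad k_p=W_p^*1\;.
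\end{equation*}
We recall the standard identities
\begin{equation}\label{eq:weyl}
W_pW_v=e^{-i\,\mathrm{Im}\,p\cdot\bar v}\,W_{p+v}\;,\qquad
\int|\inner{W_pf,g}|^2\de p=\|f\|^2\|g\|^2\;,
\end{equation}
and $W_pa_j^*W_p^*=a_j^*+p_j$. The space $\F^\infty$ is the space of smooth vectors of $W$, with $\|\cdot\|_m$ equivalent to the norm given by derivatives of order at most $m\in\NN$. The formula $\inner{f,k_v}=f(v)e^{-|v|^2/2}$ maps $\F^\infty$ continuously into the Schwartz space of $\C^d$. The weighted description of the norms gives, for $m\geq0$,
\begin{equation}\label{eq:sob}
\|W_pf\|_m\leq C_m(1+|p|)^m\|f\|_m\;,\qquad \|W_pf\|_{-m}\leq C_m(1+|p|)^{-m}\|f\|_m\;.
\end{equation}

The Toeplitz operator with symbol $\phi$ is $\tp(\phi)=\int\phi(p)\,|k_p\rangle\langle k_p|\,\de p$. By (\ref{eq:weyl}), and by Schur's test with $|\inner{k_p,k_v}|=e^{-|p-v|^2/2}$,
\begin{equation}\label{eq:toe}
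W_p\tp(\phi)W_p^*=\tp(\tau_p\phi)\;,\qquad
\|\tp(\phi)f\|_m\leq C_{m,l}\sup_z\frac{|\phi(z)|}{(1+|z|)^l}\;\|f\|_{m+l}\;.
\end{equation}
Functions on $\Sp$ are always extended to be constant along rays. Schur's lemma for $U(d)$ gives
\begin{equation}\label{eq:sphere}
\int_\Sp|k_{r\xi}\rangle\langle k_{r\xi}|\,\de\xi=\sum_nc_n(r)E_n\;,\qquad c_n(r)=\frac{(d-1)!\,r^{2n}e^{-r^2}}{(n+d-1)!}\;.
\end{equation}
Hence, for a bounded operator $T\geq0$ and a function $w\geq0$ on $[0,\infty)$,
\begin{equation}\label{eq:ber}
\int\inner{Tk_p,k_p}\,w(|p|^2)\,\de p=\sum_n\frac{\tr(TE_n)}{(n+d-1)!}\int_0^\infty w(u)u^{n+d-1}e^{-u}\de u\;.
\end{equation}

Now fix a homogeneous ideal $I\subset\C[z]=\C[z_1,\dots,z_d]$ whose zero set $Z$ has dimension $\nu\geq1$. Let $X\subset\mathbb{P}^{d-1}$ be the corresponding scheme and $Y=Z\cap\Sp$. We write $\vol$ for Hausdorff measure, of dimension $2\nu$ on $Z$ and $2\nu-1$ on $Y$. Let $P$ be the projector onto the closure of $I$ in $\F$, and put
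\begin{equation*}
Q=1-P\;,\qquad H=Q\F\;,\qquad H_n=E_nH\;.
\end{equation*}
Then $k_p\in H$ for $p\in Z$. For large $n$ we have $H_n\simeq H^0(X,\mathcal{O}(n))$, and $n^{1-\nu}\dim H_n$ tends to $\deg X/(\nu-1)!$. Operators on $H$ are extended by zero to $\F$. We denote by $\K$ the compact operators on $H$, and by $\rd$ those $T\in\K$ for which all $N^mTN^m$ are bounded.

The \emph{quantum cone} $\T$ is the $C^*$-algebra generated by $\K$ and the operators
\begin{equation*}
S_j=Qa_j^*N^{-1/2}Q\;,\qquad T_f=Q\,\tp(f)\,Q\;,\quad f\in C^\infty(\Sp)\;.
\end{equation*}
The $S_j$ are the compressions of Arveson's $d$-shift. If $f$ is a function on $\mathbb{P}^{d-1}$, then $T_f|_{H_n}$ is the compression to $H_n$ of the usual Berezin--Toeplitz operator. The Arveson--Douglas theorem gives an exact sequence
\begin{equation}\label{eq:ext}
0\to\K\to\T\stackrel{\sigma}{\to}C(Y)\to0\;,\qquad\sigma(S_j)=z_j|_Y\;,\quad\sigma(T_f)=f|_Y\;,
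\end{equation}
which we shall recover in Section~\ref{sec:smooth}. The \emph{double} of the cone is
\begin{equation*}
A=\{(x,y)\in\T\oplus\T\,|\,\sigma(x)=\sigma(y)\}\;.
\end{equation*}
For $d=1$ and $I=0$, the operator $S_1$ is the unilateral shift and $A$ is the $C^*$-algebra of the equatorial Podle\'s sphere~\cite{Sheu,DD}.

%%% ======================================================================
\section{The projector as a function of the ideal.}\label{sec:proj}

\subsection{A compact family of ideals}\label{sec:hilb}

Consider all sequences of subspaces $V_n\subset\C[z]_{\leq n}$ such that
\begin{equation*}
\C[z]_{\leq1}V_n\subset V_{n+1}\;,\qquad\dim V_n=\dim(I\cap\C[z]_{\leq n})\;.
\end{equation*}
They form a compact, translation invariant subset of a product of Grassmannians. After homogenization they are the homogeneous ideals of $\C[z_0,\dots,z_d]$ with a fixed Hilbert function. The monomial ones form a compact set in which every point is isolated, because ideals are finitely generated and two nested ideals with the same Hilbert function coincide. So there are finitely many of them. Since passing to an initial ideal does not decrease Castelnuovo--Mumford regularity, all our ideals are $k$-regular for one $k\geq1$. In particular $V_n=\C[z]_{\leq n-k}V_k$ for $n\geq k$.

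Let $G$ be the Grassmannian containing $V_k$, and $\Hb\subset G$ the set of all $V_k$ obtained in this way. It is a compact, translation invariant subset of a Hilbert scheme of $\mathbb{P}^d$. For $V\in\Hb$ let $(V)\subset\C[z]$ be the ideal generated by $V$, let $P_V$ be the projector onto its closure, and let $Q_V=1-P_V$. The point $V_I=I\cap\C[z]_{\leq k}$ gives back $I$, $P$ and $Q$. Since the Taylor series of $e^{-z\cdot\bar p}$ converges in $\F^\infty$,
\begin{equation}\label{eq:cov}
W_pP_VW_p^*=P_{\tau_pV}\;.
\end{equation}

For $V\in G$ let $\Pi_V$ be the finite rank projector onto $V$ itself, and define
\begin{equation*}
A_V=\int W_p^*\,\Pi_{\tau_pV}\,W_p\;\de p\;.
\end{equation*}
The integral converges weakly. Indeed, for any bounded measurable function $\phi$ with values in $\mathrm{End}\,\C[z]_{\leq k}$, equation (\ref{eq:weyl}) gives
\begin{equation}\label{eq:frame}
\Big\|\int W_p^*\phi(p)W_p\,\de p\Big\|\leq\dim\C[z]_{\leq k}\cdot\sup_p\|\phi(p)\|\;.
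\end{equation}

\begin{prop}\label{prop:gap}
There are $c_0,C>0$ such that $c_0P_V\leq A_V\leq CP_V$ for all $V\in\Hb$.
\end{prop}
\begin{proof}
The space $W_p^*\tau_pV$ lies in the range of $P_V$. So $A_V=P_VA_VP_V$, and the upper bound follows from (\ref{eq:frame}).

Let $f\in(V)$ and let $g_i$ be a basis of $V$. By Proposition~\ref{prop:div} there are entire functions $u_i$ with $f=\sum u_ig_i$ such that
\begin{equation*}
b(p)=e^{-|p|^2/2}\textstyle\sum_iu_i(p)\,\tau_pg_i\in\tau_pV
\end{equation*}
satisfies $\int\|b(p)\|^2\de p\leq C\|f\|^2$, with $C$ independent of $V$. In particular $(1+|p|)^{-k}u_i\in L^2(e^{-|p|^2}\de p)$, so the reproducing formula applies to $u_i$ and
\begin{equation*}
\int(W_p^*b(p))(z)\,\de p=\sum_ig_i(z)\int u_i(p)e^{z\cdot\bar p-|p|^2}\de p=f(z)\;.
\end{equation*}
Thus $f$ is the weak integral of $W_p^*b(p)$, and
\begin{equation*}
\|f\|^2=\int\inner{b(p),\Pi_{\tau_pV}W_pf}\,\de p\leq C\|f\|\,\inner{A_Vf,f}^{1/2}\;.\qedhere
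\end{equation*}
\end{proof}

\subsection{Smooth dependence}

Call a family $B_x$ of continuous operators on $\F^\infty$, parametrized by a manifold, \emph{smooth} if $x\mapsto B_xf\in\F^\infty$ is smooth for every $f\in\F^\infty$. By the Banach--Steinhaus theorem, $B_x$ and each of its derivatives are then equicontinuous for $x$ in a compact set. Hence products of smooth families are smooth. If the $B_x$ have locally equicontinuous inverses, these form a smooth family too. This follows by induction on the order of differentiation from $B_x^{-1}-B_y^{-1}=B_x^{-1}(B_y-B_x)B_y^{-1}$.

\begin{thm}\label{thm:smooth}
If $x\mapsto V(x)$ is a smooth map from a manifold to $G$ with values in $\Hb$, then $P_{V(x)}$ is a smooth family. Moreover $\|Q_Vf\|_m\leq C_m\|f\|_m$ for all $V\in\Hb$ and $m\in\NN$.
\end{thm}
\begin{proof}
First, $A_V$ is a smooth family on $G$. In a chart, $V$ is the range of an injective matrix $J$, and
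\begin{equation*}
\Pi_{\tau_pV}=\tau_pJ\,(J^*\tau_p^*\tau_pJ)^{-1}J^*\tau_p^*\;.
\end{equation*}
On $\C[z]_{\leq k}$ both $\tau_p$ and its inverse are polynomial in $p$, so every derivative with respect to $J$ grows at most polynomially in $p$. By (\ref{eq:sob}), the component of $W_pf$ in $\C[z]_{\leq k}$ decreases rapidly for $f\in\F^\infty$, while $W_p^*$ grows polynomially in each norm. We may therefore differentiate $A_Vf$ under the integral sign.

Next let $V\in\Hb$. By (\ref{eq:weyl}),
\begin{equation*}
W_vA_VW_v^*=\int W_p^*\,\Pi_{\tau_v\tau_pV}\,W_p\,\de p\;.
\end{equation*}
Since $G$ is compact, each derivative of $\Pi_{\tau_vV'}$ with respect to $v$ is bounded uniformly in $v$ and $V'\in G$. By (\ref{eq:frame}), the map $v\mapsto W_vA_VW_v^*$ is smooth in operator norm, with bounds independent of $V$.

On the circle $|\zeta|=c_0/2$ the resolvent $r=(\zeta-A_V)^{-1}$ has norm at most $2/c_0$, by Proposition~\ref{prop:gap}. So $v\mapsto W_vrW_v^*$ is also norm smooth with uniform bounds. Differentiating $W_vrf=(W_vrW_v^*)W_vf$, as in the commutator method of Beals~\cite{Bea}, we get $\|rf\|_m\leq C_m\|f\|_m$ uniformly in $V$ and $\zeta$. Thus $(\zeta-A_{V(x)})^{-1}$ is a smooth family in $(x,\zeta)$. Both assertions follow from
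\begin{equation*}
Q_V=\frac1{2\pi i}\oint_{|\zeta|=c_0/2}(\zeta-A_V)^{-1}\de\zeta\;.\qedhere
\end{equation*}
\end{proof}

%%% ======================================================================
\section{Asymptotics of traces.}\label{sec:exp}

\subsection{An approximate representation}

Write $p=\xi/h$, with $\xi\in\Sp$ and $h\in\R\setminus\{0\}$. After multiplication by a power of $h$, the Pl\"ucker coordinates of $\tau_{\xi/h}V_I$ are polynomials in $(\xi,h)$ with no common zero outside $h=0$. Let $\mathfrak a$ be the ideal of real analytic functions on $\Sp\times\R$ generated by their real and imaginary parts.

Apply Hironaka's principalization theorem~\cite{Hir,BM} to $h\mathfrak a$. It gives a real analytic manifold $M$ and a proper map $M\to\Sp\times\R$, which is an isomorphism over $h\neq0$, such that the pull-back of $h\mathfrak a$ is locally generated by a monomial. The same then holds for each of its two factors. We regard $\xi$ and $h$ as functions on $M$; the set $\{h\neq0\}$ is dense. Dividing the Pl\"ucker coordinates by the local generator of $\mathfrak a$, we obtain the following.
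\begin{itemize}
\item The map $(\xi,h)\mapsto\tau_{\xi/h}V_I$ extends to a smooth map $x\mapsto V(x)$ from $M$ to $G$, with values in $\Hb$.
\item The compact set $\{h=0\}$ is covered by finitely many coordinate cubes in which $h=\pm w_1^{m_1}\cdots w_r^{m_r}$, with $r\leq2d$ and $m_i\geq1$.
\end{itemize}
Fix $L$ such that $L/2$ is a common multiple of all these $m_i$. We identify $M_+=\{0<h\leq1\}$ with $\{p\in\C^d:|p|\geq1\}$. Its closure in $M$ is compact.

\begin{df}
For $\mu\in\Z$, a continuous operator $T$ on $\F^\infty$ belongs to $\Psi^\mu$ if there are smooth families $T_j(x)$ on $M$ such that, for every $J$,
\begin{equation}\label{eq:psi}
h^\mu\,W_pTW_p^*=\sum_{j<J}h^jT_j(x)+h^JR_J(x)\;,\qquad x\in M_+\;,
\end{equation}
and the operators $R_J(x)$, $x\in M_+$, are equicontinuous on $\F^\infty$.
\end{df}

\begin{prop}\label{prop:psi}
We have $\Psi^\mu\Psi^{\mu'}\subset\Psi^{\mu+\mu'}$, and
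\begin{equation*}
Q,\ \tp(f)\in\Psi^0\;,\qquad a_j,\ a_j^*\in\Psi^1\;,\qquad N^{\mu/2}\in\Psi^\mu\;,\qquad\rd\subset\textstyle\bigcap_\mu\Psi^\mu
\end{equation*}
for all $f\in C^\infty(\Sp)$. Elements of $\Psi^0$ are bounded on $\F$, and elements of $\Psi^{-1}$ are compact.
\end{prop}
\begin{proof}
The first assertion follows by multiplying expansions. The statement on $Q$ is (\ref{eq:cov}) together with Theorem~\ref{thm:smooth}. The one on $a_j,a_j^*$ is immediate, and the one on $\rd$ follows from (\ref{eq:sob}).

For $f\in C^\infty(\Sp)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(p+z)=f(\xi+hz)=\sum_{j<J}h^jf_j(\xi,z)+O(h^J|z|^J)\;,
\end{equation}
with $f_j$ smooth in $\xi$ and homogeneous of degree $j$ in $z,\bar z$. The estimate holds for all $z$, being trivial for $h|z|\geq1/2$. By (\ref{eq:toe}), $\tp(f)\in\Psi^0$ with coefficients $\tp(f_j(\xi,\cdot))$.

Put $N_p=W_pNW_p^*$. Then
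\begin{equation}\label{eq:Np}
h^2N_p=1+hB\;,\qquad B=\textstyle\sum_j(\xi_ja_j+\bar\xi_ja_j^*)+hN\;.
\end{equation}
So $N\in\Psi^2$, and it suffices to treat $N^{-1/2}$. On the spectrum of $hB$ we have $1+t\geq h^2$, so there the Taylor remainder $r_J(t)$ of order $J$ of $(1+t)^{-1/2}$ is bounded by $C_Jh^{-1}|t|^J$. The operator $r_J(hB)$ commutes with $N_p$. By (\ref{eq:sob}), the norms $\|f\|_m$ and $\|N_p^{m/2}f\|$ differ by a factor at most $Ch^{-m}$. Therefore
\begin{equation*}
\|r_J(hB)f\|_m\leq Ch^{J-1-2m}\|f\|_{m+2J}\;.
\end{equation*}
For each $m$ the loss is removed by taking $2m+1$ further terms of the Taylor series. Hence $N^{-1/2}\in\Psi^{-1}$.

Finally, for $T\in\Psi^0$ the vectors $W_pTW_p^*1$, $p\in\C^d$, are bounded in $\F^\infty$. Thus $|\inner{Tk_p,k_v}|\leq C_m(1+|p-v|)^{-m}$ for all $m$, and $T$ is bounded by Schur's test. Compactness follows from $\Psi^{-1}=N^{-1/2}\Psi^0$.
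\end{proof}

\subsection{The expansion}

The next statement is the classical expansion of fibre integrals~\cite{Jea}. We recall the proof in order to identify the exponents.

\begin{prop}\label{prop:fibre}
For $\Phi\in C^\infty(M)$, the function $\int_\Sp\Phi(\xi,h)\,\de\xi$ has a complete asymptotic expansion, as $h\downarrow0$, in terms $h^{2j/L}(\log h)^l$ with $j\in\NN$ and $0\leq l<2d$.
\end{prop}
\begin{proof}
By a partition of unity we may assume that $\Phi$ has compact support in one of the coordinate cubes. The Jacobian of $M\to\Sp\times\R$ vanishes only where $h=0$, so its sign is constant on each orthant of the variables $w_1,\dots,w_r$. The Mellin transform $\int_0^\infty h^s\int_\Sp\Phi\,\de\xi\,\de h$ is therefore a finite sum of integrals
\begin{equation*}
\int_{[0,\infty)^r}w_1^{m_1s}\cdots w_r^{m_rs}\,\phi(w)\,\de w\;,\qquad\phi\in C_c^\infty(\R^r)\;.
\end{equation*}
Integration by parts continues these meromorphically, with poles of order at most $r$ in $\frac2L\Z$ and with rapid decay in vertical strips. Mellin inversion gives the expansion. Negative powers are absent because the function is bounded.
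\end{proof}

\begin{thm}\label{thm:exp}
Let $I$ be any homogeneous ideal with $\nu\geq1$. For every $T\in Q\Psi^0Q$, and in particular for every product $T_{f_1}\cdots T_{f_r}$, there is a complete asymptotic expansion
\begin{equation}\label{eq:main}
\tr(TE_n)\sim c_{00}\,n^{\nu-1}+\sum_{j\geq1}\sum_{l=0}^{2d-1}c_{jl}\,n^{\nu-1-j/L}(\log n)^l\;,\qquad n\to\infty\;.
\end{equation}
The integer $L$ depends only on $I$.
\end{thm}
\begin{proof}
Take $h=n^{-1/2}$ and $p=\xi/h$. By (\ref{eq:sphere}),
\begin{equation*}
\tr(TE_n)=\int_\Sp\varrho_n(\xi)\,\de\xi\;,\qquad\varrho_n(\xi)=c_n(\sqrt n)^{-1}\inner{Tk_p,E_nk_p}\;.
\end{equation*}
We have $E_nk_p=\frac1{2\pi}\int_{-\pi}^\pi e^{in\theta}k_{e^{i\theta}p}\,\de\theta$. Using (\ref{eq:weyl}) and $|p|^2=n$,
\begin{equation*}
\inner{Tk_p,E_nk_p}=\frac1{2\pi}\int_{-\pi}^\pi e^{in(\sin\theta-\theta)}\,\inner{W_pTW_p^*1,\,k_{(e^{i\theta}-1)p}}\,\de\theta\;.
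\end{equation*}
Since $|e^{i\theta}-1|\geq2|\theta|/\pi$, the integrand is $O((1+|\theta|/h)^{-m})$ for every $m$. Up to $O(h^\infty)$ we may insert a cut-off $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ near $0$.

Now substitute (\ref{eq:psi}) and $\theta=ht$. The remainder contributes $O(h^{J+1})$. The $j$th term contributes $h^{j+1}/2\pi$ times
\begin{equation}\label{eq:coef}
\int_\R\chi(ht)\,\exp\Big(i\,\frac{\sin ht-ht}{h^2}\Big)\,F_j\Big(x,\frac{e^{iht}-1}{h}\,\xi\Big)\,\de t\;,
\end{equation}
where $F_j(x,v)=\inner{T_j(x)1,k_v}$ is a smooth function of $x\in M$ with values in Schwartz functions of $v$. The integrand of (\ref{eq:coef}) is smooth on $M\times\R$, including at $h=0$. On its support the second argument of $F_j$ has length at least $2|t|/\pi$, and differentiation in $x$ produces only polynomial factors in $t$. So (\ref{eq:coef}) is a smooth function on $M$.

By Stirling's formula, $c_n(\sqrt n)^{-1}$ is $h^{1-2d}$ times an asymptotic power series in $h^2$. We conclude that, uniformly in $\xi\in\Sp$,
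\begin{equation}\label{eq:pointwise}
\varrho_n(\xi)\sim n^{d-1}\sum_{j\geq0}n^{-j/2}\,\Phi_j(\xi,n^{-1/2})\;,\qquad\Phi_j\in C^\infty(M)\;.
\end{equation}
Proposition~\ref{prop:fibre} now gives an expansion of $\tr(TE_n)$ in terms $n^\alpha(\log n)^l$, with $\alpha\in\frac1L\Z$ and $l<2d$. The bound $|\tr(TE_n)|\leq\|T\|\dim H_n$ excludes the terms that grow faster than $n^{\nu-1}$.
\end{proof}

For $T=Q$, the function $\varrho_n$ is the Bergman density $\sum_i|s_i|^2$, where $s_i$ is an orthonormal basis of $H_n$ in $L^2(\Sp)$. Thus (\ref{eq:pointwise}) is an analogue, for the quotient norms, of the expansion of the Bergman kernel of a projective manifold~\cite{Zel}. It holds uniformly across the singular locus.

%%% ======================================================================
\section{A spectral triple for the double.}\label{sec:triple}

\subsection{The algebra of smooth elements}\label{sec:smooth}

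Let $\T^\infty$ be the $*$-algebra of operators on $H$ generated by $\rd$, $N^{-1}$, the $S_j$ and the $T_f$. Let $\J\subset\T^\infty$ be the $*$-ideal generated by
\begin{equation*}
\rd\;,\qquad N^{-1}\;,\qquad T_fT_g-T_{fg}\;,\qquad S_j-T_{z_j}\;.
\end{equation*}
The derivation $\delta=[N,\,\cdot\,]$ satisfies $\delta(S_j)=S_j$ and $\delta(T_f)=T_{f'}$, where $f'(\xi)=-i\partial_\theta f(e^{i\theta}\xi)|_{\theta=0}$. So it preserves $\T^\infty$ and $\J$.

We know that $\T^\infty\subset\Psi^0$, and we claim that $\J\subset\Psi^{-2}$. The leading coefficient of $\tp(f)$ is the scalar $f(\xi)$. Hence $Q\tp(f)P$ and $P\tp(g)Q$ lie in $\Psi^{-1}$. By the Leibniz rule, $\tp(f)\tp(g)$ and $\tp(fg)$ have the same first two coefficients. Therefore
\begin{equation*}
T_fT_g-T_{fg}=Q\big(\tp(f)\tp(g)-\tp(fg)\big)Q-Q\tp(f)P\tp(g)Q\in\Psi^{-2}\;.
\end{equation*}
By (\ref{eq:taylor}) and (\ref{eq:Np}), the expansions of $a_j^*N^{-1/2}$ and $\tp(z_j/|z|)$ both begin with
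\begin{equation*}
\xi_j+h\Big(a_j^*-\tfrac12\,\xi_j\textstyle\sum_i(\xi_ia_i+\bar\xi_ia_i^*)\Big)\;,
\end{equation*}
and similarly for the adjoints. This proves the claim.

If $g\in I$ is homogeneous, then $\tp(g|_\Sp)$ acts on each homogeneous polynomial as a multiple of $g$, so $T_g=0$. A smooth function $f$ vanishing near $Y$ is a $C^\infty$-linear combination of such $g$, and thus $T_f\in\J$. So $f\mapsto T_f$ induces a $*$-homomorphism from $C(Y)$ onto $\T/\K$. It is injective: for $\xi\in Y$ the unit vectors $k_{t\xi}\in H$ tend weakly to zero as $t\to\infty$, and $\inner{T_fk_{t\xi},k_{t\xi}}\to f(\xi)$. This recovers (\ref{eq:ext}).

Define
\begin{equation*}
\A=\{(x,y)\in\T^\infty\oplus\T^\infty\,|\,x-y\in\J\}\;,\qquad\HH=H\oplus H\;,
\end{equation*}
\begin{equation*}
D=\ma{0&N\\N&0}\;,\qquad\gamma=\ma{1&0\\0&-1}\;.
\end{equation*}
The algebra $\A$ is dense in $A$, since $\J$ is dense in $\K$. For $d=1$ and $I=0$ it contains the polynomial algebra of the equatorial Podle\'s sphere, and $D$ is the Dirac operator of~\cite[Sec.~4]{DD}. Let $\B$ be the algebra associated to the triple as in Appendix~\ref{app:A}.

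\begin{prop}\label{prop:reg}
$(\A,\HH,D)$ is an even regular spectral triple of metric dimension $\nu$, and $\B\subset\mathrm{Mat}_2(Q\Psi^0Q)$.
\end{prop}
\begin{proof}
We have $|D|=N\oplus N$, so the metric dimension is read off from $\dim H_n$. Moreover
\begin{equation}\label{eq:comm}
[D,(x,y)]=\ma{0&\delta(x)-N(x-y)\\ \delta(y)+N(x-y)&0}\;.
\end{equation}
The entries lie in $\T^\infty+N\J$, a $\delta$-invariant subspace of the algebra $Q\Psi^0Q$ of bounded operators.
\end{proof}

\subsection{The dimension spectrum}

\begin{thm}\label{thm:ds}
For every $T\in\B$ the function $\zeta_T(s)=\tr(T|D|^{-s})$ extends meromorphically to $\C$, with polynomial growth in vertical strips. Its poles have order at most $2d$ and lie in $\nu-\frac1L\NN$, and the pole at $\nu$ is at most simple. In particular the dimension spectrum is discrete and consists of rational numbers.
\end{thm}
\begin{proof}
Let $T'$ be the sum of the diagonal entries of $T$, so that
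\begin{equation*}
\zeta_T(s)=\textstyle\sum_n\tr(T'E_n)(n+1)^{-s}\;.
\end{equation*}
Apply Theorem~\ref{thm:exp} to $T'$ and rewrite (\ref{eq:main}) in terms of $n+1$, which preserves its form. A term $(n+1)^\alpha\log^l(n+1)$ contributes $(-1)^l\zeta^{(l)}(s-\alpha)$, where $\zeta$ is Riemann's function. This has a single pole, of order $l+1$ at $\alpha+1$, and polynomial growth in vertical strips. After subtracting enough terms, the series converges absolutely in any prescribed right half-plane.
\end{proof}

The top residue extends the formula of~\cite{DD} for the quantum disk.

\begin{prop}
If $I$ is radical, then for all $x\in\T^\infty$
\begin{equation*}
\Res_{s=\nu}\tr(xN^{-s})=\frac1{2\pi^\nu}\int_Y\sigma(x)\,\de\vol\;.
\end{equation*}
\end{prop}
\begin{proof}
The residue equals $\omega(x)=\lim n^{1-\nu}\tr(xE_n)$. This functional is positive, norm continuous and zero on $\K$. So it is given by a measure on $Y$, of mass $\deg X/(\nu-1)!$. By Wirtinger's theorem $\vol(Y)=\deg X\cdot2\pi^\nu/(\nu-1)!$. The two sides thus have the same mass, and it suffices to prove the inequality $\geq$ for $x=T_f$ with $f\geq0$.

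By (\ref{eq:ber}), as $\epsilon\downarrow0$,
\begin{equation*}
\epsilon^\nu\int\inner{T_fk_p,k_p}e^{-\epsilon|p|^2}\de p=\epsilon^\nu\sum_n\frac{\tr(T_fE_n)}{(1+\epsilon)^{n+d}}\longrightarrow(\nu-1)!\;\omega(T_f)\;.
\end{equation*}
Let $K$ be a compact set of smooth points of $Y$ of top dimension. Restrict the integral to the tube $p=t\xi+v$, where $\xi\in K$, $t\geq t_0$, and $v$ is normal to $Z$ with $|v|\leq r$. By homogeneity this parametrization is injective for large $t_0$, and its Jacobian relative to the product of the volume measures tends to $1$ as $t\to\infty$. Since $k_{t\xi}\in H$,
\begin{equation*}
\inner{T_fk_p,k_p}=f(\xi)\|Qk_p\|^2+O(1/t)\geq f(\xi)e^{-|v|^2}-C/t\;.
\end{equation*}
Let $\epsilon\to0$ and then $r\to\infty$. The limit above is seen to be at least $\pi^{-\nu}\frac{(\nu-1)!}2\int_Kf\,\de\vol$. It remains to let $K$ increase.
\end{proof}

\subsection{Non-triviality of the Chern character}

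The sign $F$ of $D$ interchanges the two copies of $H$. The index of an idempotent $(e,e')$ over $\A$ is that of $e'e$, as a map from the range of $e$ to the range of $e'$. For $(E_0,0)$ it equals $1$, so the Chern character is not trivial.

The geometry of $Y$ enters through clutching. Any class in $K^1(Y)$ is represented by a smooth matrix function $u$ on $\Sp$ that is invertible on $Y$. Take a smooth $v$ equal to $u^{-1}$ near $Y$, and put
\begin{equation*}
U=\ma{1&T_u\\0&1}\ma{1&0\\-T_v&1}\ma{1&T_u\\0&1}\ma{0&-1\\1&0}\;,\qquad e_0=\ma{1&0\\0&0}\;.
\end{equation*}
Then $U$ is invertible over $\T^\infty$ and congruent to $\mathrm{diag}(T_u,T_v)$ modulo $\J$. So $e_u=(Ue_0U^{-1},e_0)$ is an idempotent over $\A$. By the standard formula for the boundary map in $K$-theory~\cite[Sec.~8.3]{Bla}, its index is the Fredholm index of $T_u$.

\subsection{Local index formula}

Proposition~\ref{prop:reg} and Theorem~\ref{thm:ds} verify the hypotheses of Theorem~\ref{thm:CM}. We obtain the following.

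\begin{thm}\label{thm:lif}
For every homogeneous ideal with $\nu\geq1$, the Chern character of $(\A,\HH,D)$ is represented by the residue cocycle $(\varphi_0,\varphi_2,\dots)$ of (\ref{eq:CM}). In particular, for $u$ as above,
\begin{equation*}
\mathrm{Index}\,T_u=\varphi_0(e_u)+\sum_{1\leq j\leq\nu/2}(-1)^j\frac{(2j)!}{j!}\,\varphi_{2j}(e_u-\tfrac12,e_u,\dots,e_u)\;.
\end{equation*}
\end{thm}

On the Podle\'s sphere only $\varphi_0$ survives~\cite{DD}. This already fails when $X$ is a curve. Take $\nu=2$, $s_j=(S_j,S_j)$ and $y=(N^{-1},0)$. By (\ref{eq:comm}) we have $[D,s_j][D,y]=s_j\gamma$, and only the first term of (\ref{eq:CM}) contributes to $\varphi_2$. Since $\sum_jS_j^*S_j-1\in\J$,
\begin{equation*}
\sum_j\varphi_2(s_j^*,s_j,y)=\Res_{s=0}\tr_H(N^{-2-2s})=\tfrac12\deg X\;.
\end{equation*}

%%% ======================================================================
\section{Singularities and the dimension spectrum.}\label{sec:sing}

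In this section $I=(g)$, with $g$ homogeneous and square-free of degree $k\geq2$, and $\nu=d-1$. The sequences of Section~\ref{sec:hilb} are then $V_n=g'\,\C[z]_{\leq n-k}$, with $g'\neq0$ of degree at most $k$. Thus $\Hb=G=\mathbb{P}(\C[z]_{\leq k})$, and by Theorem~\ref{thm:smooth} the $P_V$ form a smooth family on $G$.

\subsection{A curvature operator}

For $V\in G$ put
\begin{equation*}
R_V=Q_V-\textstyle\sum_jQ_Va_jP_Va_j^*Q_V\;.
\end{equation*}
This is a smooth family of symmetric operators on $\F^\infty$. Since $Q_VP_V=0$, we have $W_pR_VW_p^*=R_{\tau_pV}$. For $V=V_I$, the identity $\sum_ja_ja_j^*=N+d-1$ gives, on $H$,
\begin{equation*}
R:=R_{V_I}=N\Big(\textstyle\sum_jS_j^*S_j-1\Big)-(\nu-1)\in N\J\;.
\end{equation*}
The operator $R$ commutes with $N$, so (\ref{eq:comm}) shows that
\begin{equation}\label{eq:RinB}
R^2\oplus R^2=-[D,(N^{-1}R,0)]^2\in\B\;.
\end{equation}
Let $\epsilon(V)$ be the distance in $G$ from $V$ to $\mathbb{P}(\C[z]_{\leq1})$.

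\begin{prop}\label{prop:R}
Let $l\geq1$ and $V=\C g'\in G$.
\begin{enumerate}
\item There are $m_0$ and $C$, independent of $V$, with $\|R_V^lf\|\leq C\epsilon(V)^l\|f\|_{m_0}$.
\item If $g'(0)=0$ and $\deg g'\geq2$, then $R_V^l1\neq0$.
\item If $g'$ has no zero in the ball $|z|<r$, then $\|Q_V1\|_m\leq C_{m,j}(1+r)^{-j}$ for all $m,j\in\NN$.
\end{enumerate}
\end{prop}
\begin{proof}
1. If $g'$ is constant, then $Q_V=0$. If $g'=z_1$, then $P_Va_j^*Q_V=\delta_{j1}a_1^*Q_V$, and so $R_V=0$. By translation and rotation, $R_V$ vanishes whenever $\epsilon(V)=0$. Since the family is smooth, the operators $R_V/\epsilon(V)$ are pointwise bounded on $\F^\infty$, hence equicontinuous. Apply this $l$ times.

2. Rotate so that the linear part of $g'$ is a multiple of $z_1$. Then $1,z_2,\dots,z_d$ are orthogonal to $(g')$, whence
\begin{equation*}
\inner{R_V1,1}=1-\|P_Vz_1\|^2=\|Q_Vz_1\|^2\;.
\end{equation*}
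If this were zero, $z_1$ would be a locally uniform limit of multiples of $g'$. The rational function $z_1/g'$ would be entire, contradicting $\deg g'\geq2$. So $R_V1\neq0$, and by symmetry $R_V^l1\neq0$.

3. We may assume $r\geq1$ and $g'=1-u$ with $u(0)=0$. Factoring $g'$ on each line through the origin shows that $|u|\leq C/r$ on the unit ball. So the coefficients of $u$ are $O(1/r)$. Since $1-u^j\in(g')$, we have $Q_V1=Q_Vu^j$. Now use Theorem~\ref{thm:smooth}.
\end{proof}

\subsection{A geometric formula for a pole}

At a smooth point $p$ of $Z$ let $g_{p,j}$ be the homogeneous part of degree $j$ of $\tau_pg$, and put
\begin{equation*}
\kappa(p)=\max_{2\leq j\leq k}\big(\|g_{p,j}\|/\|g_{p,1}\|\big)^{1/(j-1)}\;.
\end{equation*}
This is a version of Smale's invariant~\cite{Sma}: its inverse is the scale below which $g$ is close to a linear function. It satisfies $\kappa(tp)=\kappa(p)/|t|$ for $t\in\C\setminus\{0\}$. Directly from the definition,
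\begin{equation}\label{eq:eps}
\epsilon(\tau_pV_I)\leq C\min(1,\kappa(p))\;,\qquad\epsilon(\tau_pV_I)\geq c\quad\text{if }\kappa(p)\geq1\;.
\end{equation}

\begin{thm}\label{thm:hyp}
Let $\chi\in C^\infty(\Sp)$ be real. Let $K$ be a compact subset of the interior of $\{\chi=1\}$, and $U$ an open neighbourhood of the support of $\chi$. Put $T=T_\chi R^{2l}T_\chi$. Then, uniformly for $s$ in a compact subset of $(0,l)$,
\begin{equation*}
c\int_{Y\cap K}\kappa^{2s}\,\de\vol-C\;\leq\;\sum_n\frac{\tr(TE_n)}{(n+1)^{\nu-s}}\;\leq\;C\int_{Y\cap U}\kappa^{2s}\,\de\vol+C\;.
\end{equation*}
Consequently, if both integrals are $\asymp(\beta-s)^{-m}$ as $s\uparrow\beta$, with $0<\beta<l$ and $m\geq1$, then the zeta function of $T\oplus T\in\B$ has a pole of order exactly $m$ at $\nu-\beta$.
\end{thm}
\begin{proof}
Put $w(p)=(1+|p|^2)^{s-\nu}$ and
\begin{equation*}
\Theta(p)=\inner{Tk_p,k_p}=\|R^l\tp(\chi)Qk_p\|^2\;.
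\end{equation*}
By (\ref{eq:ber}), the series is $\asymp\int\Theta w\,\de p$. We shall use two standard facts~\cite{Chi}. The volume of $Z$ in a unit ball centred on $Z$ is bounded below (Lelong). Its volume in any unit ball is bounded above in terms of $k$.

\emph{Upper bound.} Let $r=\dist(p,Z)$ and let $p'$ be a smooth point of $Z$. Conjugate by $W_{p'}$ and use part 1 of Proposition~\ref{prop:R}, together with (\ref{eq:eps}), (\ref{eq:sob}) and (\ref{eq:toe}):
\begin{align*}
\Theta(p)^{1/2}&\leq C\min(1,\kappa(p'))^l\,\|W_{p'}\tp(\chi)Qk_p\|_{m_0}\\
&\leq C\min(1,\kappa(p'))^l\,(1+|p-p'|)^{m_0}\,\|Q_{\tau_pV_I}1\|_{m_0}\;.
\end{align*}
By part 3, the last norm decreases rapidly in $r$. Average over the $p'$ in a unit ball about a point of $Z$ nearest to $p$. These satisfy $|p-p'|\leq r+1$, so for every $j$
\begin{equation*}
\Theta(p)\leq C_j\int_Z\min(1,\kappa(p'))^{2l}\,(1+|p-p'|)^{-j}\,\de\vol(p')\;.
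\end{equation*}
Choose an open neighbourhood $U'$ of the support of $\chi$ with closure in $U$. Outside the cone over $U'$, all Taylor coefficients of $\chi$ in (\ref{eq:taylor}) vanish, so $\Theta$ decreases rapidly. If $p$ is in the cone over $U'$ and $p'$ is outside the cone over $U$, then $|p-p'|\geq c(|p|+|p'|)$. Both regions contribute a bounded amount. On the rest, integrate over $p$ and use polar coordinates $p'=t\xi$:
\begin{equation*}
\int\Theta w\,\de p\leq C+C\int_{Y\cap U}\int_1^\infty\min\big(1,\kappa(\xi)/t\big)^{2l}\,t^{2s-1}\de t\,\de\vol(\xi)\;.
\end{equation*}
The inner integral is at most $\big(\frac1{2s}+\frac1{2l-2s}\big)\kappa(\xi)^{2s}$.

\emph{Lower bound.} Let $E$ be the set of smooth points $t\xi\in Z$ with $\xi\in K$ and $1\leq t\leq\kappa(\xi)$. By (\ref{eq:eps}), part 2 of Proposition~\ref{prop:R} applies to every point of the closure of $\{\tau_{p'}V_I:p'\in E\}$. This closure is compact and $V\mapsto\|R_V^l1\|$ is continuous. So there is $\eta\in(0,1)$ such that $\|R^lk_p\|\geq c$ on the $\eta$-neighbourhood $E_\eta$ of $E$. On $E_\eta$ the difference $\Theta(p)-\|R^lk_p\|^2$ decreases rapidly, by (\ref{eq:taylor}) applied to $\chi-1$. The upper bound for volumes and Fubini's theorem give
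\begin{equation*}
\int\Theta w\,\de p+C\geq c\int_{E_\eta}w\,\de p\geq c\int_Ew\,\de\vol\geq c\int_{Y\cap K}\frac{\kappa^{2s}-1}{2s}\,\de\vol\;.
\end{equation*}

For the last assertion, $T\oplus T\in\B$ by (\ref{eq:RinB}). Its zeta function is meromorphic by Theorem~\ref{thm:ds}, and the two bounds determine its order at $\nu-\beta$.
\end{proof}

\subsection{Fractional and multiple poles}

Consider a singular point of a reduced plane curve. In affine coordinates centred there, with the $y$-axis not tangent to the curve, the curve is given by Puiseux series $y=y_i(x)$ of order at least $1$. Call
\begin{equation*}
\lambda=\max_{i\neq j}\,\mathrm{ord}_x(y_i-y_j)
\end{equation*}
the \emph{contact exponent} of the point. For a unibranch singularity it is the last characteristic Puiseux exponent.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item If a reduced plane curve has a singular point with contact exponent $\lambda$, then $2-1/\lambda$ belongs to its dimension spectrum.
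\item For every rational number $r$ and every integer $m\geq1$, there are a reduced hypersurface and an element of $\B$ whose zeta function has a pole of order exactly $m$ at $r$.
\end{enumerate}
\end{thm}
\begin{proof}
Write the coordinates as $(x,y,w)\in\C^{d-2}\times\C\times\C$. In both cases we shall have, near $x=y=0$,
\begin{equation*}
g(x,y,1)=(\text{unit})\cdot\textstyle\prod_i(y-y_i(x))\;,
\end{equation*}
with multivalued functions $y_i$ tending to $0$ with $x$. Put $\rho_i(x)=\min_{j\neq i}|y_i(x)-y_j(x)|$. In both cases, for $x$ outside the discriminant, all the $y_j$ will be holomorphic with uniformly bounded gradient on the ball of radius $c\rho_i(x)$ about $x$.

Under these conditions $\kappa(p)\asymp1/\rho_i(x)$ at $p=(x,y_i(x),1)$. Indeed, the gradient bound and Euler's identity give
\begin{equation*}
\|g_{p,1}\|\asymp|\partial_yg(p)|\asymp\textstyle\prod_{j\neq i}|y_i(x)-y_j(x)|\;.
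\end{equation*}
By the factorization and homogeneity, $|g|\leq C\rho_i\|g_{p,1}\|$ on a ball of radius $c\rho_i$ about $p$. Cauchy's estimates then give $\kappa\leq C/\rho_i$. Conversely, $g$ has another zero at distance $\rho_i$ in the $y$-direction. So $\rho_i\|g_{p,1}\|\leq C\sum_{j\geq2}\rho_i^j\|g_{p,j}\|$, which gives $\kappa\geq c/\rho_i$.

On each sheet, the volume of $X$ is comparable to Lebesgue measure in $x$. In Theorem~\ref{thm:hyp} take $l=2$, and let $K$ and $U$ be preimages of small neighbourhoods of $[0:0:1]$. Both integrals there are bounded above and below by constant multiples of
\begin{equation}\label{eq:model}
\sum_i\int_{|x|<\epsilon}\rho_i(x)^{-2s}\,\de x\;,
\end{equation}
for suitable small values of $\epsilon$.

1. The $y_j$ have bounded derivative on the disk of radius $|x|/2$ about $x$. Moreover $\rho_i\asymp|x|^{\lambda_i}$, with $\lambda_i\geq1$ and $\max_i\lambda_i=\lambda$. So (\ref{eq:model}) is $\asymp(1/\lambda-s)^{-1}$, and $\nu=2$.

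2. Write $r=n_0-b/a$ with integers $n_0$ and $2\leq b\leq a$. Choose $d$ with $d-2\geq m$ and $\nu=d-1\geq n_0$, and let
\begin{equation*}
g=y^bw^{ma-b}-(x_1\cdots x_m)^a\;.
\end{equation*}
It is square-free, since a repeated factor would divide the monomial $\partial_yg$. The $y_i$ are the $b$ determinations of $(x_1\cdots x_m)^{a/b}$. For small $x$ we have $\rho_i\asymp|y_i|\leq\min_{j\leq m}|x_j|$, so the conditions above hold. The integral (\ref{eq:model}) is $\asymp(b/a-s)^{-m}$. This gives a pole of order $m$ at $\nu-b/a$. Multiplying the operator by $|D|^{n_0-\nu}\in\A$ moves the pole to $r$.
\end{proof}

%%% ======================================================================
\appendix
\section{Conventions on spectral triples}\label{app:A}

Let $(\A,\HH,D)$ be an even spectral triple with grading $\gamma$ and $D$ invertible, and let $\delta=[|D|,\,\cdot\,]$. The triple is \emph{regular} if all the operators $\delta^j(a)$ and $\delta^j([D,a])$, $a\in\A$, are bounded. We write $\B$ for the algebra they generate. The \emph{metric dimension} is $\nu$ if the $j$th eigenvalue of $|D|$ is $\asymp j^{1/\nu}$. If all the functions $\zeta_T(s)=\tr(T|D|^{-s})$, $T\in\B$, continue meromorphically, the set of their poles is the \emph{dimension spectrum}.

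We need the form of the local index theorem that allows multiple poles. Write $T^{(j)}$ for the $j$-fold commutator of $D^2$ with $T$.

\begin{thm}[{\cite[Thm.~II.3]{CM}; see also \cite{CPRS}}]\label{thm:CM}
Suppose that the triple is regular of metric dimension $\nu$, with discrete dimension spectrum and poles of bounded order, and that the $\zeta_T$ have polynomial growth in vertical strips. For even $n\leq\nu$ put
\begin{align}
\varphi_n(a_0,\dots,a_n)=\sum_{j\in\NN^n}\alpha_j\,\Res_{s=0}\Big\{&\frac{\Gamma(s+|j|+\frac n2)}{\Gamma(s+1)}\label{eq:CM}\\
&\times\tr\big(\gamma a_0[D,a_1]^{(j_1)}\cdots[D,a_n]^{(j_n)}|D|^{-2|j|-n-2s}\big)\Big\}\;,\notag
\end{align}
where
\begin{equation*}
\alpha_j=\frac{(-1)^{|j|}}{j_1!\cdots j_n!\,(j_1+1)(j_1+j_2+2)\cdots(|j|+n)}\;.
\end{equation*}
Only terms with $|j|+n\leq\nu$ contribute. The $\varphi_n$ form a $(b,B)$-cocycle representing the Chern character, and its pairing with an idempotent is the index of that idempotent.
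\end{thm}

%%% ======================================================================
\section{Uniform division in Fock space}\label{app:B}

We prove the estimate used in Proposition~\ref{prop:gap}. The local step is a polynomial version of Douady's privileged polydisks~\cite{Dou}; for division in $\ell^1$-norms see also~\cite{Sha}. The global step follows H\"ormander's cohomology with bounds~\cite[Sec.~7.6]{Hor}. Compare~\cite{DFT2}.

\begin{prop}\label{prop:div}
There is $C$ such that, for all $V\in\Hb$ and $f\in(V)$, one can find an entire map $u:\C^d\to V$ with
\begin{equation*}
u(z)(z)=f(z)\;,\qquad\int\|\tau_p(u(p))\|^2e^{-|p|^2}\de p\leq C\|f\|^2\;.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: resolutions.} Put $U_0=\C$ and $U_i=\C[z]_{\leq1}^{\otimes(i-1)}\otimes\C[z]_{\leq k}$ for $i\geq1$. Let $\dd_z:U_i\to U_{i-1}$ evaluate the first factor at $z$. Define subspaces $B_i=B_i(V)\subset U_i$ by $B_0=\C$, $B_1=V$ and
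\begin{equation*}
B_{i+1}=\{b\in\C[z]_{\leq1}\otimes B_i\,|\,\dd_z\dd_zb=0\text{ for all }z\}\;,\qquad i\geq1\;.
\end{equation*}
On $B_i$-valued functions put $(\dd u)(z)=\dd_zu(z)$.

The truncation in degrees $\geq k$ of a $k$-regular ideal has a linear minimal free resolution~\cite{EG}, whose ranks are determined by the Hilbert function. Setting $z_0=1$, which preserves exactness, turns it into the exact sequence
\begin{equation*}
0\to\C[z]\otimes B_{d+1}\stackrel{\dd}{\to}\cdots\stackrel{\dd}{\to}\C[z]\otimes B_1\stackrel{\dd}{\to}(V)\to0\;.
\end{equation*}
The $B_i(V)$ are kernels of constant dimension, so they depend continuously on $V$. Letting translations act on all tensor factors, we have
\begin{equation}\label{eq:equiv}
\tau_pB_i(V)=B_i(\tau_pV)\;,\qquad\dd_z\tau_p=\tau_p\dd_{z+p}\;.
\end{equation}

\emph{Step 2: local division.} Let $\Delta_r$ be the polydisk of radius $r$. Call a holomorphic function $F$ with values in $B_{i-1}(V)$ a \emph{cycle} if $i\geq2$ and $\dd F=0$, or if $i=1$ and $F=\dd u_0$ with $u_0$ entire. We claim that for each $r$ there are $r'>r$ and $C$, independent of $V$, such that every bounded cycle $F$ on $\Delta_{r'}$ can be written on $\Delta_r$ as
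\begin{equation}\label{eq:local}
F=\dd u\;,\qquad\sup\nolimits_{\Delta_r}|u|\leq C\sup\nolimits_{\Delta_{r'}}|F|\;,
\end{equation}
with $u$ holomorphic and $B_i(V)$-valued. By compactness it suffices to prove this near a point $V'\in\Hb$. Trivialize the $B_i$ there, so that $\dd=\dd^V$ is a matrix of polynomials with coefficients continuous in $V$.

For each $i$ choose a Gr\"obner basis of the image of $\dd^{V'}$ in $\C[z]\otimes B_{i-1}$, ordering monomials first by component and then lexicographically. Use the norm $\sum|c_\alpha|\rho^\alpha$ on polynomials, with $\rho_1\gg\dots\gg\rho_d\gg r$. Then give the components rapidly decreasing weights. In this way each basis element has a tail of norm at most half that of its leading term.

For each monomial $m$ of the initial module, choose a multiple $g_m=cz^\alpha g$ of a basis element, with leading term $m$. Put $\mathsf r(m)=m-g_m$ and $\mathsf s(m)=cz^\alpha\tilde g$, where $\tilde g$ is a fixed preimage of $g$. Let $\mathsf r$ and $\mathsf s$ vanish on the other monomials. Then $\mathsf s$ is bounded, and $\mathsf r$ is locally nilpotent of norm at most $\frac12$. The map $\mathsf q=\mathsf s(1-\mathsf r)^{-1}$ is the quotient in the division algorithm. It is bounded and satisfies $\dd^{V'}\mathsf q\,\dd^{V'}=\dd^{V'}$.

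Put $\eta=\mathsf q$ in degree $0$ and $\eta=\mathsf q(1-\mathsf q\,\dd^{V'})$ in positive degrees. By exactness, $\dd^{V'}\eta+\eta\dd^{V'}=1$ in positive degrees. Pass to the $\ell^1$-completions. For $V$ near $V'$, the operator $\Lambda=\dd^V\eta+\eta\dd^V$ satisfies $\|\Lambda-1\|\leq\frac12$ in positive degrees, where it commutes with $\dd^V$.

Take $u=\Lambda^{-1}\eta F$. If $i\geq2$, then $\dd u=\Lambda^{-1}\Lambda F=F$. If $i=1$, then $u_0=\dd\Lambda^{-1}\eta u_0+u$, so again $\dd u=F$. With $r'=2\rho_1$, Cauchy's estimates give (\ref{eq:local}).

\emph{Step 3: the $\bar\partial$-equation.} For forms on $\C^d$ with values in $B_i(V)$ put
\begin{equation*}
\|\omega\|_*^2=\int|\tau_p(\omega(p))|^2e^{-|p|^2}\de p\;.
\end{equation*}
By (\ref{eq:equiv}), $\dd$ is bounded for these norms, uniformly in $V$. We claim that a $\bar\partial$-closed $(0,j)$-form $\omega$ of finite norm, $j\geq1$, equals $\bar\partial\theta$ with $\|\theta\|_*\leq C\|\omega\|_*$ and $C$ independent of $V$.

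The choice of Hermitian norm on $U_i$ affects only $C$. The infinitesimal translations lower the total degree, so by rescaling the homogeneous components we can make their norms as small as we wish. The bundle $\C^d\times B_i(V)$, with metric $|\tau_p\cdot|^2$, is isometric to the holomorphic subbundle $p\mapsto\tau_pB_i(V)$ of the flat bundle $U_i$. Its second fundamental form consists of compressions of the infinitesimal translations, so its curvature is uniformly small. After multiplying the metric by $e^{-|p|^2}$, the curvature is at least $\frac12$ in the sense of Nakano. The claim is then the H\"ormander--Demailly $L^2$ existence theorem for Nakano positive bundles on a complete K\"ahler manifold~\cite[Thm.~4.1]{Dem}.

\emph{Step 4: patching.} Let $\chi_\lambda$, $\lambda\in\Z[i]^d$, be a smooth partition of unity by translates of a function supported in $\Delta_1$. Consider tuples $(\lambda_0,\dots,\lambda_j)$, $j\leq d$, of lattice points whose differences lie in $\Delta_2$. Put $r_d=1$ and $r_{j-1}=r_j'+2$. Starting from $c_\emptyset=f$, we construct holomorphic maps $c_{\lambda_0\dots\lambda_j}:\lambda_0+\Delta_{r_j}\to B_{j+1}(V)$ such that
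\begin{gather}
\dd c_{\lambda_0\dots\lambda_j}=\sum_{a=0}^j(-1)^ac_{\lambda_0\dots\widehat{\lambda_a}\dots\lambda_j}\;,\label{eq:cech}\\
|\tau_p(c_{\lambda_0\dots\lambda_j}(p))|\,e^{-|p|^2/2}\leq C\sup_{z\in\lambda_0+\Delta_C}|f(z)|e^{-|z|^2/2}\;.\label{eq:bound}
\end{gather}
By induction the right side $F$ of (\ref{eq:cech}) is a cycle. By (\ref{eq:equiv}),
\begin{equation*}
z\mapsto e^{-z\cdot\bar\lambda_0-|\lambda_0|^2/2}\,\tau_{\lambda_0}(F(\lambda_0+z))
\end{equation*}
is a cycle on $\Delta_{r_j'}$ for the point $\tau_{\lambda_0}V\in\Hb$. Its modulus is comparable to $|\tau_p(F(p))|e^{-|p|^2/2}$ at $p=\lambda_0+z$. Applying Step 2 and transforming back gives (\ref{eq:cech}) and (\ref{eq:bound}).

Define
\begin{equation*}
\omega_j=\sum c_{\lambda_0\dots\lambda_j}\,\chi_{\lambda_0}\,\bar\partial\chi_{\lambda_1}\wedge\dots\wedge\bar\partial\chi_{\lambda_j}\;.
\end{equation*}
The mean value inequality for $W_{\lambda_0}f$ and (\ref{eq:bound}) give $\|\omega_j\|_*\leq C\|f\|$. From (\ref{eq:cech}) and $\sum\bar\partial\chi_\lambda=0$ we get $\dd\omega_0=f$ and $\dd\omega_{j}=\bar\partial\omega_{j-1}$.

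Put $\theta_d=0$. For $j=d,\dots,1$ use Step 3 to solve
\begin{equation*}
\bar\partial\theta_{j-1}=\omega_j-\dd\theta_j\;,\qquad\|\theta_{j-1}\|_*\leq C\|f\|\;.
\end{equation*}
The right side is closed for $j=d$ because it has top degree. It stays closed at each later stage, since
\begin{equation*}
\bar\partial(\omega_{j-1}-\dd\theta_{j-1})=\dd\omega_j-\dd(\omega_j-\dd\theta_j)=0\;.
\end{equation*}
Finally $u=\omega_0-\dd\theta_0$ is holomorphic with values in $V$, and it satisfies $\dd u=f$ and $\|u\|_*\leq C\|f\|$.
\end{proof}

\end{document}
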